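# Extremal Segments of Random Walks in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the necklace picture of randomly charged polymers, we study the length $L$ of the largest segment with displacement $Q$ in an $N$-step random walk. We treat every lattice walk with zero mean and finite variance, in every dimension $d$. For $d\le3$ we prove that $\ell=L/N$ has a universal continuum limit, also at the level of individual probabilities. The probability that no loop is longer than $L$ is $\exp[-(B_d+o(1))N/L]$ for $1\ll L\ll N$, where $B_d$ depends only on $d$. For $d\ge4$ we obtain the asymptotic distribution in closed form, from the essential singularity to the limit $\ell\to1$. In particular, the largest loop has a Fréchet law on the scale $N/\ln N$ for $d=4$, and on the scale $N^{2/(d-2)}$ for $d\ge5$.

## I. Introduction

A polymer with random positive and negative charges can lower its energy by folding weakly charged stretches into globules joined by charged strings [1]. Ertaş and Kantor [2] used this picture to pose a problem about random walks (RWs). If the accumulated charge is read as the position of a walker, a neutral stretch becomes a loop, and one asks for the length of the largest loop. More generally, one asks for the probability $P_N(L,Q)$ that the largest segment with displacement $Q$ has length $L$.

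For $\pm1$ steps, Ref. [2] gave numerical evidence for a limiting density $p(\ell,q)$, where $\ell=L/N$ and $q=Q/\sqrt N$. It found a square-root divergence at $\ell=1$ and an essential singularity at $\ell=0$, and it fitted simulations of walks in up to seven dimensions. It left open a proof of the continuum limit, its universality, and the form of the distribution in four and more dimensions.

Later work on this distribution concerned $d=1$. Ertaş and Kantor [3] bounded the essential singularity between two exponentials and estimated its rate as $1.73\pm0.02$. Wolfling and Kantor [4] argued that $\pm1$ steps and Gaussian steps give the same limit. They noted that their method, which uses the maxima and minima of subwalks, does not extend to $d\ge2$.

Several related problems have been studied rigorously. Evans, Pitman and Tang [5] examined the set of all loop durations of Brownian motion. Erdős and Taylor [6] considered the almost sure occurrence of distant self-intersections. Lawler [7] found the asymptotic probability that two distant parts of a simple RW in $d=4$ meet, and his estimates underlie recent work on erasing the largest loops first [8].

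Here we settle the three questions above for all centered lattice walks of finite variance. Section II states the results, and Sec. III explains them informally. In Sec. IV we derive two relations valid in every dimension. They are applied to the continuum limit in Sec. V, to the essential singularity in Sec. VI, and to $d\ge4$ in Sec. VII. Three auxiliary estimates are proved in the Appendix.

## II. Extremal segments: definitions and main properties

Let $S$ be a RW on $\mathbb Z^d$ with independent, identically distributed steps of mean zero and finite covariance matrix $\Gamma$. We assume that the possible steps generate $\mathbb Z^d$ as a group. Neither symmetry nor higher moments are required.

A pair of times $s\le t$ with $S_t-S_s=Q$ is a *$Q$-segment* of length $t-s$, and a $0$-segment is a *loop*. Let $L_N=L_N(Q)$ be the largest length of a $Q$-segment in $[0,N]$, or zero if there is none. Thus $P_N(L,Q)=\mathsf P(L_N=L)$.

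Let $h$ be the period of the walk, so that $h=2$ for the simple RW. Each site $x$ has a residue $[x]$ modulo $h$, with $[S_k]\equiv k$. We call $L$ *admissible* if $L\equiv[Q]$. Let $g_t$ be the centered Gaussian density with covariance $t\Gamma$, and put $\kappa=g_1(0)$. The local central limit theorem [9] states that, uniformly over $x$ with $[x]\equiv k$,

$$w_k(x)\equiv\mathsf P(S_k=x)=h\,g_k(x)+o(k^{-d/2}).\tag{1}$$

In particular, $w_k\le Ck^{-d/2}$. Constants $C$ may change from line to line, and may depend on the step distribution and on fixed constants in the hypotheses.

Let $W$ be Brownian motion with covariance $\Gamma$. Let $\lambda(q)$ be the length of its largest $q$-segment in $[0,1]$, again zero if there is none, and set $F(\ell,q)=\mathsf P(\lambda(q)\le\ell)$. This function depends on $\Gamma$ only through $\Gamma^{-1/2}q$. We prove the following four properties.

**(a) Continuum limit.** Let $d\le3$ and $Q/\sqrt N\to q$. Then $L_N/N\to\lambda(q)$ in distribution. As a function of $\ell$, $F$ is locally Lipschitz on $(0,1)$, differentiable outside a countable set, and smooth on $(\frac12,1)$. Wherever $p(\ell,q)=\partial_\ell F$ exists,

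$$\frac Nh\,P_N(L,Q)\to p(\ell,q)\qquad(L\text{ admissible},\ L/N\to\ell).\tag{2}$$

As $\ell\to1$, $p(\ell,q)\sim\frac d2\,v\,g_1(q)(1-\ell)^{d/2-1}$, where $v\in(0,\infty)$ is the mean volume of the set $K^*$ in Eq. (11).

**(b) Essential singularity.** For $d\le3$ there is a constant $B_d\in(0,\infty)$, independent of the step distribution, such that $-\ln F(\ell,0)\sim B_d/\ell$ as $\ell\to0$. Whenever $L\to\infty$ and $N/L\to\infty$, at any relative rate,

$$-\ln\mathsf P\big(L_N(0)\le L\big)\sim B_d\,N/L.\tag{3}$$

**(c) Closed form for $d\ge4$.** Let $\mathcal N$ be the number of pairs $(i,j)\in\mathbb Z^2$ with $X_i+X'_j=0$, where $X,X'$ are independent two-sided copies of $S$ with $X_0=X'_0=0$. Define

$$\theta_n=\frac1{2\kappa\ln n}\quad(d=4),\qquad\theta_n=\theta\equiv\mathsf E[1/\mathcal N]>0\quad(d\ge5).$$

Suppose that $u\equiv\min(L,N-L)\to\infty$ and $|Q|=O(\sqrt L)$. Then

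$$-\ln\mathsf P(L_N\le L)\sim\Lambda\equiv\theta_u\int_L^N(N-t)\,g_t(Q)\,dt.\tag{4}$$

There is no restriction on the size of $\Lambda$, so Eq. (4) covers both tails as well as the bulk.

**(d) Individual probabilities for $d\ge4$.** If, in addition, $\Lambda$ is bounded, $L$ is admissible, and $L\le(1-c)N$ for a fixed $c>0$, then

$$P_N(L,Q)\sim h\,\theta_L\,(N-L)\,g_L(Q)\,e^{-\Lambda}.\tag{5}$$

For loops in $d=4$, the step distribution drops out: $\Lambda=[N/L-1-\ln(N/L)]/(2\ln u)$. Hence $\mathsf P(L_N\le xN/\ln N)\to e^{-1/(2x)}$, and for $c/\ln N\le\ell\le1-c$,

$$\frac Nh P_N(L,0)\sim\frac{1-\ell}{2\ell^2\ln N}\exp\Big(-\frac1{2\ell\ln N}\Big).\tag{6}$$

At small $\ell$ this is the form $\ell^{-a_1}e^{-a_2/\ell}$ fitted in Ref. [2], with $a_1=2$ and $a_2=1/(2\ln N)$. The peak therefore approaches zero logarithmically, which rules out the alternative $N^{-0.16}$ considered there.

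For loops in $d\ge5$,

$$\mathsf P\big(L_N\le xN^{2/(d-2)}\big)\to\exp\Big(-\frac{2\kappa\theta}{d-2}\,x^{1-d/2}\Big).$$

The exponent in $\ell\propto N^{-\beta_d}$ is thus $\beta_d=(d-4)/(d-2)$. For $d=5,6,7$, the values $\frac13,\frac12,\frac35$ replace the finite-size estimates $0.27$, $0.44$, $0.55$ of Ref. [2].

## III. Qualitative arguments

This section is only a guide, and the proofs do not use it.

The integral in Eq. (4) is the expected number of $Q$-segments longer than $L$. These segments come in clusters, since two strands that meet once tend to meet again nearby. The factor $\theta_u$ converts a count of segments into a count of clusters.

For $d\ge4$, a stretch of a few times $L$ steps rarely contains a cluster. Clusters should then be nearly independent, which suggests the Poisson formula $e^{-\Lambda}$. For $d\le3$, such a stretch contains a cluster with probability of order one. Removing all clusters should then cost a fixed factor per $L$ steps, as in Eq. (3).

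Two points need particular care. For $d\le3$, an intersection of the limiting Brownian path need not obviously come from an intersection on the lattice. Also, when $N/L$ is very large, the walk must be kept from returning to its distant past without changing the exponential rate.

## IV. Exact relations

### A. Segments and sum sets

For independent copies $X,X'$ of $S$, define

$$K_n=\{X_i+X'_j:0\le i,j<n\},\qquad V_n=\mathsf E|K_n|.$$

Let $I$ and $J$ be intervals of $n$ times each, with $m\ge1$ steps from the end of $I$ to the start of $J$. Let $H(I,J)$ be the event that a $Q$-segment starts in $I$ and ends in $J$. Reading $I$ backwards and $J$ forwards gives

$$\mathsf P(H(I,J))=\mathsf E\sum_{x\in K_n}w_m(Q-x)\le Cm^{-d/2}V_n.\tag{7}$$

For $d\le3$ we set $\theta_n=n^{d/2-2}$. The Appendix proves three facts.

**(i) Size.** In every dimension, $V_n\le C\theta_nn^2$. For $d\ge4$, $V_n\sim\theta_nn^2$ and

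$$\mathsf E\big[|K_n|\,\big|\,X\big]\le C\theta_nn^2+D_n.\tag{8}$$

Here $D_n\ge0$ is a function of $X_0,\dots,X_{n-1}$, with $\mathsf ED_n=o(\theta_nn^2)$, and $D_n=0$ for $d\ge5$.

**(ii) Filling.** Let $d\le3$. Couple the walks so that, after diffusive rescaling, they converge uniformly to independent Brownian motions $W,W'$. Put $K=\{W_s+W'_t:s,t\in[0,1]\}$ and $\hat K_n=n^{-1/2}(K_n+[0,1)^d)$. Then $K$ has positive volume almost surely, and the volume of $K\setminus\hat K_n$ tends to zero in probability.

**(iii) Near misses.** Let $L/4\le t_0<t_1\le N$, with $N/L$ bounded if $d\le2$. The probability that $S$ comes within $\rho\sqrt L$ of a site $z$ during $(t_0,t_1]$, without visiting $z$ in that period, is at most $\psi(\rho)+o(1)$ as $L\to\infty$. The bound is uniform in $z,t_0,t_1$, and $\psi(\rho)\to0$ as $\rho\to0$.

### B. An insertion inequality

Reference [2] obtained an identity for $L\ge N/2$ by inserting steps at the midpoint of the walk. We adapt that idea to obtain an inequality that also holds below $N/2$.

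Fix $c\in(0,1)$. Let $L\to\infty$ with $L\le(1-c)N$, and also $L\ge cN$ if $d\le3$. Put $\Pi=N\theta_LL^{-d/2}$. *For every $\epsilon>0$ there is $\eta>0$ such that, for large $L$, all $Q$, and all multiples $k$ of $h$ in $[0,\eta L]$,*

$$P_N(L,Q)\le C\Pi,\qquad P_N(L,Q)\le P_N(L+k,Q)+\epsilon\Pi.\tag{9}$$

To prove this, put $n=\lfloor cL/20\rfloor$ and $\Pi_1=\theta_LL^{1-d/2}$. Let $\sigma$ be the start of the leftmost largest $Q$-segment. Let $I$ be an interval of at most $n$ times whose last point $b$ satisfies $b+L+n\le N$. We first show that

$$\begin{aligned}\mathsf P(L_N=L,\sigma\in I)&\le C\Pi_1,\\ \mathsf P(L_N=L,\sigma\in I)&\le\mathsf P(L_N=L+k,\sigma\in I)+\epsilon\Pi_1.\end{aligned}\tag{10}$$

*Localization.* Let $\mathcal A$ be the event that the longest $Q$-segment starting in $I$ and ending within $n$ of $b+L$ has length exactly $L$. It contains the event on the left of Eq. (10). With $X'$ two-sided, let $\Phi_r$ be the set of $x$ for which

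$$\max\{i+j:\ X_i+X'_j=x,\ 0\le i<|I|,\ |j-r|\le n\}=r.$$

The sets $\Phi_0,\dots,\Phi_{n-1}$ have equal mean size. They are disjoint, because a representation with $i+j=r'\in(r,n)$ also competes in the maximum defining $\Phi_r$. All of them lie in $\{X_i+X'_j:0\le i<n,\ |j|<n\}$. Hence

$$\mathsf E|\Phi_0|\le2V_n/n\le C\theta_LL.$$

The event $\mathcal A$ confines the displacement from time $b$ to time $b+L-n$ to an independent set, whose size is distributed as $|\Phi_0|$. By Eq. (1), $\mathsf P(\mathcal A)\le C\Pi_1$. This proves the first line of Eq. (10).

*Insertion.* Let $k>0$. Choose $\rho$, then $\gamma\le\frac1{20}$, then $\eta$, each small in terms of $\epsilon$ and the preceding choices. Put $a=b+\lfloor L/2\rfloor$ and $m=\lfloor\gamma L\rfloor$. We may assume that $k\le\min(n,m)$.

Let $\omega$ denote the steps outside the window $(a,a+m]$, and let $y$ be the displacement across it. Call a segment *outer* if neither end is strictly inside the window. The pair $(\omega,y)$ determines all outer $Q$-segments.

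Let $Y(\omega)$ be the set of $y$ for which the longest outer $Q$-segment has length $L$, and the leftmost one of that length starts in $I$. Every such $y$ makes $\mathcal A$ occur. Therefore $\mathsf E|Y|\le C\theta_LL$, and

$$\mathsf P(L_N=L,\sigma\in I)\le\mathsf E\sum_{y\in Y}w_m(y).$$

Now put $m+k$ fresh steps in the window and delete the last $k$ steps of $\omega$. The result is again an $N$-step RW. Let $\mathcal E$ be the event that the fresh piece has diameter at most $\rho\sqrt L$ and displacement in $Y(\omega)$.

If its diameter is larger, one half of the piece has diameter above $\rho\sqrt L/2$, and Eq. (1) applies to the other half. Together with Donsker's theorem, this gives, uniformly in $y$,

$$w_m(y)-\mathsf P(\text{displacement }y,\ \text{diameter}\le\rho\sqrt L)\le C\gamma^{-d/2}\big[\eta/\gamma+e^{-\rho^2/(C\gamma)}+o(1)\big]L^{-d/2}.$$

The coefficient of $L^{-d/2}$ can be made arbitrarily small. Hence $\mathsf P(L_N=L,\sigma\in I)\le\mathsf P(\mathcal E)+\epsilon\Pi_1/2$.

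*Unwanted segments.* On $\mathcal E$, surviving outer segments gain $k$ in length if they span the window, and gain nothing otherwise. The leftmost largest one spans the window and survives, since $b+L\le N-k$. The new walk therefore has $L_N=L+k$ and $\sigma\in I$, unless a $Q$-segment of length at least $L+k$ has an end inside the fresh piece.

Suppose that such a segment starts there. In the path described by $(\omega,y)$, the displacement from time $a$ then comes within $\rho\sqrt L$ of $Q$ at some time in $(a+L,N]$. It never equals $Q$ in that period, because $y\in Y(\omega)$.

Condition on the fresh piece and on the steps of $\omega$ up to time $b+L+n$. These determine $\mathcal A$, and time $a+L$ is at least $L/4$ steps later. By (iii), the near miss has conditional probability at most $\psi(\rho)+o(1)$. Moreover, $\mathcal A$ still has probability at most $C\Pi_1$, by Eq. (1) applied to the steps between $b$ and $a$.

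A segment ending in the fresh piece is treated in the same way, reading backwards from $a+m$ and conditioning on the steps after $b-n$. The total error is $C[\psi(\rho)+o(1)]\Pi_1$, which completes the proof of Eq. (10).

*Summation.* The argument works equally with the rightmost largest segment, so we may reverse time and delete the first $k$ steps instead. This gives Eq. (10) for $I\subset[n,N-L]$, with $I-k$ replacing $I$ on the right.

Choose $s_0\in[5n,15n]$, and cut $[0,s_0]$ and $(s_0,N-L]$ into $O(N/L)$ intervals of at most $n$ times. Use the first version of Eq. (10) up to $s_0$ and the reversed version beyond it. Summation gives $P_N(L,Q)\le C\Pi$.

In the second inequality, only the event $\{L_N=L+k,\ s_0-k<\sigma\le s_0\}$ is counted twice. There are at least $1/(C\eta)$ disjoint choices of this window. For one of them, the event has probability at most $C\eta P_N(L+k,Q)\le C\eta\Pi$. Reducing $\epsilon$ and $\eta$ proves Eq. (9).

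## V. The continuum limit

In this section we prove (a). Couple the rescaled walk to $W$ so that it converges uniformly, almost surely. Every limit point of rescaled $Q$-segments is a $q$-segment of $W$. Hence $\limsup L_N/N\le\lambda(q)$.

For the converse, take closed intervals $I<J$ in $[0,1]$ with rational ends, common length $r$, and gap $\gamma>0$. Let $H$ be the event that $W$ has a $q$-segment from $I$ to $J$. Let $H_N$ be the corresponding event for the walk and the intervals $NI,NJ$. As above, $\limsup\mathbf 1_{H_N}\le\mathbf 1_H$. Equation (7), with $n\sim rN$ and $m\sim\gamma N$, gives

$$\mathsf P(H_N)\ge\mathsf E\int_{\hat K_n}n^{d/2}w_m\big(Q-\lfloor\sqrt n\,y\rfloor\big)\,dy.$$

The integrand is bounded, and it converges weakly to $g_{\gamma/r}(q/\sqrt r-y)$. By (ii) and Fatou's lemma,

$$\liminf\mathsf P(H_N)\ge\mathsf E\int_Kg_{\gamma/r}(q/\sqrt r-y)\,dy=\mathsf P(H).$$

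Thus $\mathsf P(H\setminus H_N)\to0$. Every $q$-segment of positive length lies in arbitrarily small rectangles $I\times J$ from this countable family. It follows that $L_N/N\to\lambda(q)$ in probability.

For $d\le3$, the scale $\Pi$ in Eq. (9) is of order $1/N$. The first inequality there makes $F$ locally Lipschitz. Averaging the second over $k$, both forwards and backwards from $L$, gives for all sufficiently small $\eta$

$$\frac{F(\ell)-F(\ell-\eta)}\eta-\epsilon\le\liminf\frac NhP_N\le\limsup\frac NhP_N\le\frac{F(\ell+\eta)-F(\ell)}\eta+\epsilon.$$

This proves Eq. (2) wherever $F$ is differentiable.

The same averaging shows that, within a sufficiently short interval, the difference quotient of $F$ on one subinterval exceeds that on a later subinterval by at most $\epsilon$. Both one-sided derivatives therefore exist everywhere. They can differ only on a countable set.

Finally, for $\ell>\frac12$ every segment of length at least $\ell$ spans $[1-\ell,\ell]$. Conditioning on the increments outside this interval gives

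$$1-F(\ell,q)=(1-\ell)^{d/2}\,\mathsf E\int_{K^*}g_{2\ell-1}\big(q-\sqrt{1-\ell}\,y\big)\,dy,\tag{11}$$

where $K^*=\{W_s+W'_t:s,t\in[0,1],\ s+t\ge1\}$. This is an integrated counterpart of the relation in Ref. [2]. The set $K^*$ has positive volume by (ii), and its radius has all moments. We may therefore differentiate under the expectation, which gives the remaining assertions of (a).

## VI. The essential singularity and the "bridge problem"

In this section we prove (b). Loops are unaffected by invertible linear maps, so we take $W$ to be standard and write $x(t)$ for its first coordinate. Call a loop *long* if its duration is at least $1$.

Let $Z(T)$ be the probability of no long loop in $[0,T]$. For $T>1$, $Z(T)=F(1/T,0)$, which is less than $1$ by Eq. (11). Since $Z(T+T')\le Z(T)Z(T')$, the limit $B=\lim[-\ln Z(T)]/T$ exists and is positive, and $Z(T)\ge e^{-BT}$.

We next introduce paths that can be joined freely, similar to the blocks of Ref. [3]. For $t\ge1$ and $\mu>0$, let $\mathcal G(t,\mu)$ consist of the paths on $[0,t]$ that start at the origin, have no long loop, and satisfy

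$$-\mu<x<x(t)+\mu\ \text{ on }[0,t],\qquad x>\mu\ \text{ on }[\tfrac12,t],\qquad x<x(t)-\mu\ \text{ on }[0,t-\tfrac12].$$

This set is open in the uniform norm. A concatenation of such paths has no long loop, because two times in different blocks, at distance at least $1$, have different first coordinates. The set $\mathcal G(1,1)$ contains the line $x(s)=4s$, so it has positive probability and $B<\infty$. Consequently $Z(T)\le C_\epsilon e^{-(B-\epsilon)T}$ for every $\epsilon>0$.

The main step is to show that these paths attain the full rate:

$$\text{for every }\epsilon>0\text{ there are }t,\mu\text{ with }\ \mathsf P(\mathcal G(t,\mu))\ge e^{-(B+\epsilon)t}.\tag{12}$$

Suppose instead that, for some $\epsilon_0>0$, we have $\mathsf P(\mathcal G(t,\mu))\le e^{-(B+7\epsilon_0)t}$ for all $t,\mu$.

### A. Bridges

Call $[a,a']$ a *bridge* if $x(a)\le x\le x(a')$ throughout it. For integer $t\ge4$, let $\mathcal B_t$ be the event that $[0,t]$ has no long loop and contains a bridge with $a\le1$ and $a'\ge t-1$. We claim that the supposition implies

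$$\mathsf P(\mathcal B_t)\le Ce^{-(B+\epsilon_0/2)t}.\tag{13}$$

Put $\mu=e^{-\epsilon_0t}$, and divide $[0,t]$ into cells of length $t^{-4}$. By the usual Gaussian estimates, each of the following events has superexponentially small probability:

- the range of $x$ on $[1,t-1]$ is at most $3/t$;
- $x$ oscillates by more than $1/t$ on some cell;
- $x$ oscillates by more than $\mu/4$ on some interval of length $\mu^3$.

We also exclude paths for which two cells, at distance at least $\frac14$, have minima or maxima within $\mu$ of each other. For a given pair of cells, choose an interval of length $\frac14$ between them and condition on all increments outside it. The coincidence has conditional probability at most $C\mu$. The absence of long loops on either side of that interval is determined by the conditioning. Summing over pairs, the excluded part of $\mathcal B_t$ has probability at most $Ct^{10}\mu\,e^{-(B-\epsilon_0/4)t}$.

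On the rest of $\mathcal B_t$, take the longest bridge with $a\le1$ and $a'\ge t-1$. Its height exceeds $3/t$, so $x<x(a')$ on the cell containing $a$. Thus $x(a)$ is the minimum on that cell, since otherwise the bridge could be extended.

Every cell meeting $[a+\frac12,a']$ has minimum at least $x(a)$, because it lies in the bridge or contains $a'$. By the exclusion above, $x>x(a)+\mu$ on $[a+\frac12,a']$. Similarly, $x<x(a')-\mu$ on $[a,a'-\frac12]$.

Let $s_0,s_1$ be the first and last multiples of $\mu^3$ in the bridge. The increments on $[s_0,s_1]$ form a path in $\mathcal G(s_1-s_0,\mu/2)$, and $s_1-s_0\ge t-3$. There are $O(\mu^{-6})$ choices of these times. This part of $\mathcal B_t$ therefore has probability at most $Ce^{-(B+\epsilon_0)t}$, proving Eq. (13).

### B. Decomposition into bridges

We use the decomposition of Hammersley and Welsh [10]. For integer $T$, cut $[0,T]$ at the global maximum of $x$, then at the minimum of what follows, then at the maximum of what follows that, and so on. Do the same backwards. The pieces are bridges for $x$ or $-x$. They cover $(0,T)$ almost surely, and their heights decrease away from the global maximum.

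Call a piece *crossing* if it has an integer in its interior. For fixed $\delta>0$ and large $T$, the probability of more than $\delta T$ crossing pieces is at most $e^{-(B+1)T}$, as we now show.

By Cramér's bound, the oscillations of $x$ on the $T$ unit intervals sum to at most $C_0T$, except with probability $e^{-(B+2)T}$. Each unit interval overlaps at most two crossing pieces, so their heights sum to at most $2C_0T$.

Suppose that more than $\delta T/2$ crossing pieces follow the global maximum; the other side is symmetric. After the first $\lceil\delta T/4\rceil$ of them, the path stays in a slab of width $A=8C_0/\delta$. Each remaining piece has an end at a cut of maximum type. We thus find $j=\lfloor\delta T/20\rfloor$ pairwise nonadjacent unit intervals containing such cuts. The maxima of $x$ on these intervals decrease, and they lie within $A$ of one another.

For fixed intervals, the successive differences of the maxima have joint density at most $1$, since each contains an independent Gaussian increment from an intervening unit interval. The total probability is at most $2^TA^{j-1}/(j-1)!$, which is superexponentially small.

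Now suppose that there are at most $\delta T$ crossing pieces. Round each outwards to an interval with integer ends, and keep those of length at least $4$. The kept intervals cover at least $(1-3\delta)T$, and only consecutive ones can overlap. For small $\delta$, either the odd-numbered or the even-numbered ones have total length at least $T/3$.

If the whole path has no long loop, each of these disjoint intervals carries the event $\mathcal B$ for $x$ or $-x$. On the complementary intervals we retain only the absence of long loops. These events are independent, and the intervals can be chosen in $e^{O(\delta\ln(1/\delta))T}$ ways. Equation (13) gives

$$Z(T)\le e^{-(B+1)T}+e^{O(\delta\ln(1/\delta))T}\,C^{\delta T+1}\,e^{-(B-\epsilon_0/12)T-\epsilon_0T/6}.$$

For small $\delta$ and large $T$, this contradicts $Z(T)\ge e^{-BT}$. Equation (12) follows.

### C. Return to the lattice

Cut the walk into blocks of $\lfloor TL\rfloor$ steps. By (a), a block has no loop longer than $L$ with probability tending to $Z(T)$. Independence, followed by $T\to\infty$, gives the lower bound in Eq. (3), with $B_d=B$.

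For the upper bound, take $t,\mu$ from Eq. (12) and use blocks of $\lfloor tL\rfloor$ steps. Since $\mathcal G(t,\mu)$ is open, a rescaled and interpolated block belongs to it with probability at least $e^{-(B+\epsilon)t}-o(1)$. If every block does, the walk has no loop longer than $L$. Letting $\epsilon\to0$ proves (b).

## VII. Higher dimensions

In this section $d\ge4$ and $|Q|=O(\sqrt L)$. By passing to subsequences, we may assume that each of $N/L$ and $\Lambda$ is either bounded or tends to infinity.

### A. One pair of intervals

Replacing $0\le j<n$ by $1\le j\le n$ in the definition of $K_n$ changes at most $2n$ points. In distribution, it translates the set by one step. Each residue class therefore contains $(1+o(1))V_n/h$ points of $K_n$ on average.

Let $n\to\infty$ with $n\le2\delta m$ and $|Q|=O(\sqrt m)$. If both $X$ and $X'$ stay within $\delta^{-1/4}\sqrt n$ of the origin, then $g_m(Q-x)=g_m(Q)[1+O(\delta^{1/4})]$ on $K_n$. By Kolmogorov's inequality and Eq. (8), the other paths contribute only a fraction $O(\delta^{1/2})+o(1)$ of $V_n$. Equations (1) and (7) now give

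$$\mathsf P(H(I,J))=\theta_nn^2g_m(Q)\big[1+O(\delta^{1/4})+o(1)\big].\tag{14}$$

### B. Bounded $N/L$

Here $\Lambda$ is of order $\theta_uu^2L^{-d/2}$ and tends to zero. We must show that $\mathsf P(L_N>L)\sim\Lambda$.

Cover the triangle $\{s\ge0,\ t\le N,\ t-s>L\}$ by grid squares $I\times J$ of side $n=\lfloor\delta u\rfloor$. There are $O(\delta^{-2})$ squares, of which $O(\delta^{-1})$ meet the boundary. Summing Eq. (14) gives the upper bound $\Lambda[1+O(\delta^{1/4})+o(1)]$.

For the lower bound, keep the interior squares and shorten every interval by $\lfloor\delta n\rfloor$. Distinct intervals are now separated by gaps. By Bonferroni's inequality, it suffices to prove that, for fixed $\delta$ and distinct squares,

$$\mathsf P\big(H(I,J)\cap H(I',J')\big)=o(\Lambda).$$

After relabeling or reversing time, we may assume that $J'$ comes after $I,J,I'$. Condition on all steps before the gap preceding $J'$. By Eqs. (1) and (8), $H(I',J')$ has conditional probability at most

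$$C_\delta n^{-d/2}(\theta_nn^2+D),$$

where $D$ is the remainder in Eq. (8), evaluated on the steps in $I'$. The first term tends to zero, so it contributes $o(\Lambda)$.

The second term occurs only for $d=4$. Between $I$ and $J$ there is a stretch of at least $L/4$ steps disjoint from $I'$. Given all other steps, $H(I,J)$ has probability at most $CL^{-2}n^2$. The second term thus contributes at most $C_\delta L^{-2}\mathsf ED=o(\Lambda)$. Letting $\delta\to0$ proves Eq. (4) in this regime.

### C. Large $N/L$

Put $f=\theta_L\int_L^\infty g_t(Q)\,dt$, which is of order $\theta_LL^{1-d/2}$. Then $Lf\to0$ and $\Lambda\sim Nf$.

Divide time into blocks of length $M=RL$, with $R$ a large fixed integer. Call a block *bad* if it contains a $Q$-segment longer than $L$. With $\epsilon_R=(\ln R)/R$, the preceding subsection gives

$$P_{\rm bad}=Mf\,[1+O(\epsilon_R)+o(1)].$$

Independence of the blocks, followed by $R\to\infty$, yields $-\ln\mathsf P(L_N\le L)\ge(1-o(1))Nf$.

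To control segments that join different blocks, use squares of side $\lfloor L/4\rfloor$. By Eq. (7), a relevant square whose intervals are $j$ positions apart contains a $Q$-segment with probability at most $CLfj^{-d/2}$. Only $O(j)$ such squares span a given time. Hence, for $M'\ge2L$,

$$\mathsf P\big(\text{a $Q$-segment of length in }(L,M']\text{ spans a given time}\big)\le CLf\ln(M'/L).\tag{15}$$

Similarly, a $Q$-segment longer than $M$ occurs in $[0,N]$ with probability at most $CNf/R$. So the probability that any $Q$-segment longer than $L$ joins different blocks is at most $CNf\epsilon_R$. If $Nf$ is bounded, it follows that

$$\mathsf P(L_N\le L)=e^{-Nf}+Nf\,[O(\epsilon_R)+o(1)],$$

which proves Eq. (4) in that case.

It remains to bound the probability from below when $Nf\to\infty$. Fix a large $A$, and use *superblocks* of length $M'=\lfloor A/f\rfloor\gg L$. Measure the first coordinate from the start of a superblock, in units of $\sqrt{M'}$. Call the superblock *good* if this coordinate stays in $(-1,5)$ and ends in $(4,5)$, and the superblock contains no $Q$-segment longer than $L$.

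Let $c_0>0$ be the Brownian probability of the condition on the first coordinate. We claim that

$$\liminf\mathsf P(\text{good})\ge c_0e^{-A}.\tag{16}$$

Cover the superblock by blocks of length $M$, and replace each bad block by an independent block conditioned not to be bad. The result has the law of the walk conditioned on having no bad block. The number of replacements is tight. Each block removed or inserted has diameter $o(\sqrt{M'})$ in probability, by Donsker's theorem and $M/M'\to0$. The conditioned walk therefore has the same Brownian limit. Thus

$$\mathsf P(\text{good})\ge c_0e^{-A[1+O(\epsilon_R)]}-CA\epsilon_R-o(1),$$

and $R\to\infty$ proves Eq. (16).

Now condition all $\lceil N/M'\rceil$ superblocks to be good. They remain independent. Nonadjacent superblocks are separated by more than $2\sqrt{M'}>|Q|$ in the first coordinate, so no $Q$-segment joins them.

Let $E_j$ be the event that a $Q$-segment longer than $L$ joins superblocks $j$ and $j+1$. By Eqs. (15) and (16), its conditional probability is at most

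$$\beta=C_A\,Lf\ln(2M'/L)\to0.$$

Also, $E_j$ is independent of $E_1,\dots,E_{j-2}$. Induction, as in the local lemma [11], gives

$$\mathsf P(E_j\mid\text{none of }E_1,\dots,E_{j-1})\le\frac\beta{1-2\beta}\le2\beta.$$

Consequently

$$\mathsf P(L_N\le L)\ge\big[(1-o(1))\,c_0e^{-A}\big]^{\lceil N/M'\rceil}.$$

Thus $-\ln\mathsf P(L_N\le L)\le Nf\,[1+|\ln c_0|/A+o(1)]$. Letting $A\to\infty$ completes the proof of (c).

### D. Individual probabilities

Under the assumptions of (d), $\Lambda$ is of order $L\Pi$, and the right side of Eq. (5) is of order $\Pi$. For fixed small $\eta$, Eq. (4) gives

$$\mathsf P(L<L_N\le L+\eta L)=\eta L\,\theta_L(N-L)g_L(Q)e^{-\Lambda}\,[1+O(\eta)+o(1)].$$

The same formula holds for the interval $(L-\eta L,L]$. Each interval contains $(1+o(1))\eta L/h$ admissible lengths. Averaging Eq. (9) over the first bounds $P_N(L,Q)$ from above, and averaging over the second bounds it from below. Letting $\eta\to0$ and $\epsilon\to0$ proves Eq. (5).

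## VIII. Discussion

Finite variance is enough for the continuum limit proposed in Ref. [2]. For the polymer problem, this means that any centered distribution of integer charges with finite variance gives the same statistics of the largest neutral segment. Universality also extends to the rate of the essential singularity, even when the allowed loop length grows arbitrarily slowly with $N$.

In four or more dimensions, one formula describes the whole distribution to leading order. The microscopic clustering of intersections enters through a single constant for $d\ge5$. For loops in $d=4$ it cancels altogether.

Some questions are not answered here. For $d\le3$ we do not evaluate $F$ or $B_d$ in closed form. Our proof of Eq. (2) allows a countable set of exceptional values $\ell\le\frac12$, and it does not determine the regularity of $p$ at $\ell=\frac12$. We expect that there are no exceptional values.

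## Appendix: Auxiliary estimates

Write $r_n(x)$ for the number of representations $x=X_i+X'_j$ with $0\le i,j<n$. Sum sets of RWs have also been studied in connection with capacities [12].

### 1. Size of the sum set

*Dimensions $d\le3$.* Choose $A$ so that an $n$-step walk leaves the ball of radius $A\sqrt n$ with probability at most $\frac12$. Restart at each such exit. By the strong Markov property, the range is covered by a number of these balls whose mean is at most $2$. Hence $K_n$ is covered by at most four balls of radius $2A\sqrt n$ on average, and $V_n\le Cn^{d/2}$.

*Dimensions $d\ge5$.* Equation (1) gives $\mathsf E\mathcal N\le C\sum_{i,j}(1+|i|+|j|)^{-d/2}<\infty$, so $\theta>0$. We have

$$|K_n|=\sum_{0\le i,j<n}\frac1{r_n(X_i+X'_j)}.$$

Each denominator is distributed as the count $\mathcal N$ restricted to a shifted square. For all but $o(n^2)$ terms, these squares exhaust $\mathbb Z^2$. Thus $V_n\sim\theta n^2$. Equation (8) follows from $|K_n|\le n^2$.

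*Dimension $d=4$.* We follow Lawler's idea of concentrating a sum of Green functions along one path [7], in a form that needs only finite variance. Put

$$G_m^\pm=\sum_{a=1}^m\sum_{k=0}^mw_k(\pm S_a).$$

Apply Eq. (1) to the longer of the two walks, and the central limit theorem to the shorter. This gives $\mathsf Ew_k(\pm S_a)\sim h\kappa(k+a)^{-2}$ when $k\equiv\pm a$, and the expectation is zero otherwise. Hence $\mathsf EG_m^\pm\sim\kappa\ln m$. We claim that, for each $\delta>0$,

$$\mathsf P\big(G_m^\pm<(1-\delta)\kappa\ln m\big)=O(\ln^{-2}m).\tag{A1}$$

Let $\varphi(y)=\int_{1/R}^Rg_t(y)\,dt$, which is bounded, even and Lipschitz. Keeping only $a/R\le k\le Ra$, Eq. (1) gives

$$G_m^\pm\ge\sum_{a\le m/R}\frac{\varphi(S_a/\sqrt a)}a-o(\ln m),$$

with a deterministic error. The mean of the sum is asymptotic to $\kappa\ln m\int_{1/R}^R(1+t)^{-2}dt$. The integral tends to $1$ as $R\to\infty$.

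Let $\xi_a$ be $\varphi(S_a/\sqrt a)$ minus its mean. As in proofs of the almost sure central limit theorem [13], correlations can be bounded by deleting early steps. For $a\le b\le c\le e$,

$$|\mathsf E\,\xi_a\xi_b\xi_c\xi_e|\le C\min\big(\sqrt{a/b},\sqrt{c/e}\big)\le C(a/b)^{1/4}(c/e)^{1/4}.$$

For the first bound in the minimum, subtract $S_a$ from the positions in the last three factors. For the second, subtract $S_c$ in the last factor. Independence and the Lipschitz property give the estimates.

The fourth moment of $\sum_{a\le m/R}\xi_a/a$ is therefore $O(\ln^2m)$, which proves Eq. (A1). Combined with the asymptotics of the mean, this also shows that $G_m^\pm/\ln m\to\kappa$ in probability.

For the upper bound on $V_n$, take $m=\lfloor n/\ln^2n\rfloor$. Call $i$ *poor* if it is within $m$ of an end of $[0,n)$, or if

$$\sum_{0<|a|\le m}\ \sum_{k\le m}w_k(X_i-X_{i+a})<2(1-\delta)\kappa\ln n.$$

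By Eq. (A1), the mean number of poor indices is $O(n/\ln^2n)$.

Fix $X$ and $x$. Stop $X'$ at the first $j<n$ for which $x=X_i+X'_j$ with $i$ not poor. If this occurs, the strong Markov property gives, on average, at least $2(1-\delta)\kappa\ln n$ representations of $x$ with $i<n$ and $j<n+m$. The total number of such representations, over all $x$, is $n(n+m)$. Therefore

$$\mathsf E\big[|K_n|\,\big|\,X\big]\le\frac{n(n+m)}{2(1-\delta)\kappa\ln n}+n\,\#\{\text{poor indices}\}.$$

This proves Eq. (8) and the upper bound on $V_n$.

For the lower bound, call $i$ *rich* if $\sum_{i'<n}\sum_{k<n}w_k(X_i-X_{i'})>2(1+\delta)\kappa\ln n$. The mean number of rich indices is $o(n)$. Count only representations with $j<n$ and $i$ not rich, and stop at the first one as before. Summing over $x$ gives

$$n\,\#\{\text{indices that are not rich}\}\le2(1+\delta)\kappa\ln n\;\mathsf E\big[|K_n|\,\big|\,X\big].$$

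Taking expectations and letting $\delta\to0$ completes the proof of (i).

### 2. Filling of the sum set

The first step is a version of the convergence to intersection local time [14]. Let $\alpha_n(y)=n^{d/2-2}r_n(\lfloor\sqrt n\,y\rfloor)$, a probability density supported on $\hat K_n$.

The characteristic function $\phi$ of a step satisfies $|1-\phi(\zeta)|\ge|\zeta|^2/C$ on $[-\pi,\pi]^d$ [9]. Summing geometric series gives $\mathsf E|\sum_{j<n}e^{i\zeta\cdot X_j}|^2\le Cn/|\zeta|^2$. Hence

$$\mathsf E|\hat r_n(\zeta)|^2\le Cn^2|\zeta|^{-4}.$$

By Parseval's identity, frequencies $|\zeta|>A/\sqrt n$ contribute at most $CA^{d-4}$ to $\mathsf E\|\alpha_n\|_2^2$.

On bounded sets, $n^{-2}\hat r_n(\zeta/\sqrt n)$ converges uniformly to the Fourier transform of the occupation measure of $W_s+W'_t$ on $[0,1]^2$. This measure therefore has a density $\alpha$ with $\mathsf E\|\alpha\|_2^2<\infty$, and $\alpha_n\to\alpha$ locally in $L^2$, in probability. In particular, $K$ has positive volume and $\int_{K\setminus\hat K_n}\alpha\to0$ in probability.

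It remains to show that $\alpha>0$ almost everywhere on $K$. This is closely related to the known description of the support of intersection local time [15]; we give a direct proof.

Fix $(s,t)$ and nested dyadic intervals shrinking to each coordinate. Let $I_j,J_j$ be the halves discarded at level $j$. Let $\alpha^{(j)}$ be the occupation density on $I_j\times J_j$, normalized to have integral one. Define

$$Y_j=2^{j/2}\big(\operatorname{diam}W(I_j)+\operatorname{diam}W'(J_j)\big)+\ln\big(1+2^{-jd/2}\|\alpha^{(j)}\|_2^2\big).$$

For fixed dyadic chains, these variables are independent and identically distributed, and $\mathsf Ee^{Y_j/2}<\infty$. There are $4^k$ pairs of chains of depth $k$. By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$\sum_{j\le k}Y_j\le Ck$$

for all large $k$, simultaneously for all chains.

The same bound, with a larger constant, holds for $\bar Y_j=\sum_{i\ge j}2^{-(i-j)/2}Y_i$. For every $(s,t)$, we therefore have $\bar Y_j\le C$ for infinitely many $j$. For such $j$, the support of $\alpha^{(j)}$ lies within $C2^{-j/2}$ of $W_s+W'_t$. By the Cauchy–Schwarz inequality, $\{\alpha^{(j)}>0\}$ has volume at least $e^{-C}2^{-jd/2}$.

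Since $\alpha>0$ almost everywhere on this set, $\{\alpha>0\}$ has positive upper density at every point of $K$. Lebesgue's density theorem now gives $\alpha>0$ almost everywhere on $K$, proving (ii).

### 3. Near misses

For $d\ge3$, Eq. (1) bounds by $C\rho^dL$ the expected time spent within $2\rho\sqrt L$ of $z$ after time $L/4$. Once the walk is within $\rho\sqrt L$, its expected subsequent time in the larger ball is at least $\rho^2L/C$. Thus we may take $\psi(\rho)=C\rho^{d-2}$.

For $d=2$, count visits up to time $2N$. The two quantities become $C\rho^2L$ and $\rho^2L\ln(1/\rho)/C$. Thus we may take $\psi(\rho)=C/\ln(1/\rho)$.

For $d=1$, an approach during the last $\rho L$ steps before $t_1$ requires either $|S_{t_1}-z|\le2\rho^{1/4}\sqrt L$, or an oscillation above $\rho^{1/4}\sqrt L$ during those steps. Its probability is at most $C\rho^{1/4}+o(1)$.

After an earlier approach, the walk has $\rho L$ steps in which to hit a site at displacement $x$, where $|x|\le\rho\sqrt L$. Put $G(x)=\sum_{k\le\rho L}w_k(x)$. By the strong Markov property, the hitting probability is at least $G(x)/G(0)$. By Eq. (1), this ratio is $1-O(\sqrt\rho)-o(1)$. This proves (iii).

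## References

[1] Y. Kantor and M. Kardar, Europhys. Lett. **27**, 643 (1994).

[2] D. Ertaş and Y. Kantor, *Randomly charged polymers, random walks, and their extremal properties*, Phys. Rev. E **53**, 846 (1996); cond-mat/9507005.

[3] D. Ertaş and Y. Kantor, *Statistics of largest loops in a random walk*, cond-mat/9609085.

[4] S. Wolfling and Y. Kantor, Eur. Phys. J. B **12**, 569 (1999).

[5] S. N. Evans, J. Pitman and W. Tang, *The spans in Brownian motion*, arXiv:1506.02021.

[6] P. Erdős and S. J. Taylor, Acta Math. Acad. Sci. Hungar. **11**, 231 (1960).

[7] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, Boston (1991), Chaps. 3 and 4, especially Theorem 4.3.6.

[8] D. Shiraishi and S. Watanabe, *Largest-loop-first loop-erased random walk on $\mathbb Z^4$*, arXiv:2604.01748.

[9] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, New York (1976), Sec. 7. The periodic form of Eq. (1) follows by grouping $h$ steps.

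[10] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[11] P. Erdős and L. Lovász, in *Infinite and Finite Sets*, Vol. II, North-Holland, Amsterdam (1975), p. 609.

[12] A. Asselah, I. Okada, B. Schapira and P. Sousi, *Branching random walks and Minkowski sum of random walks*, arXiv:2308.12948.

[13] M. T. Lacey and W. Philipp, Statist. Probab. Lett. **9**, 201 (1990).

[14] J. Rosen, Commun. Math. Phys. **88**, 327 (1983); J.-F. Le Gall, Commun. Math. Phys. **104**, 471 (1986).

[15] J.-F. Le Gall, *Some properties of planar Brownian motion*, Lecture Notes in Mathematics **1527**, Springer, Berlin (1992).
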